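\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\assign}{\leftarrow}
\DeclareMathOperator{\TFT}{TFT}
\DeclareMathOperator{\ITFT}{ITFT}
\DeclareMathOperator{\FFT}{FFT}
\DeclareMathOperator{\IFFT}{IFFT}
\DeclareMathOperator{\rev}{rev}

\title{An in-place truncated Fourier transform by evaluation of prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Harvey and Roche proved in 2010 that the truncated Fourier transform (TFT) of any length $n$, and its inverse, can be computed in place with $O(n\log n)$ operations and $O(1)$ auxiliary space. We give a short proof. Cut the array into blocks according to the binary expansion of $n$. After one linear-time pass, the values wanted in each block are values of the polynomial stored up to the end of that block. The blocks can then be overwritten from right to left, with one ordinary FFT each. Running the steps backwards gives the inverse, and the application to space-restricted polynomial multiplication follows.
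\end{abstract}

\section{Introduction}

\subsection{Background}

The radix-2 fast Fourier transform (FFT) \cite{CT,GS} evaluates a polynomial at $n$ roots of unity in time $O(n\log n)$, provided that $n$ is a power of two. It writes the values over the coefficients and needs only a few further registers. In polynomial multiplication, however, the length is dictated by the degrees of the factors. Rounding it up to a power of two can nearly double both the time and the memory.

\subsection{The truncated Fourier transform}

The TFT of van der Hoeven \cite{vdH} evaluates a polynomial of degree less than $n$ at the first $n$ roots of unity in bit-reversed order, and his inverse transform (ITFT) recovers the coefficients. These algorithms save the time lost to rounding, but they still occupy $2^{\lceil\lg n\rceil}$ cells. Three ways of working within $n+O(1)$ cells are known.

The first is due to Harvey and Roche \cite{HR}. They split the coefficients repeatedly into even and odd parts, and walk through the resulting tree without a stack. At each node of odd length one value has no cell, and they compute it separately. The roots of unity are matched to their indices by a bit-reversed counter.

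The second is due to Sergeev \cite{Ser} and Arnold \cite{Arn}, who build on a transform of Mateer \cite{Mat}. The input is replaced by its residues modulo several binomials $x^L+1$, largest first, and each residue must be obtained with the help of those already stored. This rests on a lemma that describes, through the binary digits of the exponents, which stored coefficients contribute to the next residue \cite[Lemma~7]{Arn}. Arnold then reaches the TFT by a change of variable.

The third is due to Coxon \cite{Cox}, who keeps van der Hoeven's intermediate values and stores the surplus ones in cells borrowed from the first half of the array. The proof tracks the borrowed cells level by level and shows that they can be restored. Arnold and Coxon also match the leading terms of van der Hoeven's operation counts.

\subsection{Summary of results}

We give a new proof of the theorem of Harvey and Roche: for every $n$, the TFT and the ITFT can be computed in place with $O(n\log n)$ ring and pointer operations and $O(1)$ auxiliary space (Propositions \ref{prop:tft} and \ref{prop:itft}). The model and the hypotheses are theirs. The only outside ingredient is the power-of-two FFT, whose proof we include.

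The algorithm consists of two loops over the binary digits of $n$. The first makes the problem triangular, so that the outputs in each block depend only on that block and the cells to its left. The reason is that $U+x^LV$ agrees with $U+cV$ where $x^L=c$, and with $(U+cV)+2x^LV$ where $x^L=-c$. The second loop evaluates the triangular system from right to left, so that no cell is overwritten while it is still needed. Thus there is no tree to traverse, no bit-reversed counter, no reconstruction from residues, and nothing to borrow or restore.

The individual operations have appeared before. Up to scaling, our first loop is repeated division by binomials. This is also the opening step of Arnold's algorithm \cite[\S5.1]{Arn}, the closest to ours, and it is a block form of conversion to the Newton basis (compare \cite{HS}). Sergeev and Arnold also use the fact that each binomial is constant at all later evaluation points, and partial butterflies with a factor of $2$ occur in \cite{vdH,Cox}. The ``folding'' in our second loop comes from the multiplication algorithms of \cite{Roc,HR}. Our contribution is the prefix property (Lemma~\ref{lem:prefix}), together with the order of evaluation that it permits.

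\section{Preliminaries}

\subsection{Computational model}

We follow \cite[\S2]{HR}. Let $R$ be a commutative ring in which $2$ is not a zero-divisor. (It is enough that the roots of unity below be central.) A memory cell holds either an element of $R$ or a pointer, that is, an integer of size $O(n)$. An in-place algorithm receives an array $X_0,\ldots,X_{n-1}$ of ring elements and leaves its output there. Every other cell that it uses counts as auxiliary space. The ring operations are addition, subtraction and multiplication and, for inverse transforms only, the exact halving $2a\mapsto a$.

\subsection{DFT notation}

Put $\kappa=\lceil\lg n\rceil$. We are given a primitive $2^\kappa$-th root of unity $\omega_{[\kappa]}$. As in \cite{HR}, its repeated squares $\omega_{[k]}=\omega_{[k+1]}^2$ end with $\omega_{[1]}=-1$ and $\omega_{[0]}=1$. For $0\le s<2^\kappa$, with binary expansion $s=\sum_k s_k2^k$ and $\kappa$-bit reversal $\rev s$, set
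\[
 \omega_s=\omega_{[\kappa]}^{\rev s}=\prod_k\omega_{[k+1]}^{s_k}.
\]
The TFT of a polynomial $F=\sum_{i<n}F_ix^i$ is the list of values $\hat F_t=F(\omega_t)$ for $0\le t<n$. If $L$ is a power of two, the product formula gives
\begin{equation}\label{eq:roots}
 \omega_L^L=-1,\qquad \omega_j^L=1,\qquad \omega_{q+j}=\omega_q\omega_j
 \qquad (0\le j<L,\ L\mid q).
\end{equation}
For $L\mid q$, define the \emph{fold} of a polynomial $Q$ of any degree at $(q,L)$ to be
\[
 \tilde Q=\sum_i\omega_q^iQ_i\,x^{i\bmod L}.
\]
It has degree less than $L$, and \eqref{eq:roots} shows that
\begin{equation}\label{eq:fold}
 \tilde Q(\omega_j)=Q(\omega_{q+j})\qquad(0\le j<L).
\end{equation}

No table of roots is needed. Binary powering produces any $\omega_s$, its inverse $\omega_s^{2^\kappa-1}$, or a power of either with exponent at most $n$, in $O(\log n)$ operations and $O(1)$ space. In each inner loop below, the multiplier either is fixed or runs through consecutive powers of one root. So after the first, each multiplier costs at most one multiplication.

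We recall the FFT in the form given by Gentleman and Sande \cite{GS}.

\begin{lem}\label{lem:fft}
Let $L\le n$ be a power of two. There is a routine $\FFT$ that overwrites the $L$ coefficients of a polynomial of degree less than $L$ with its values at $\omega_0,\ldots,\omega_{L-1}$, and a routine $\IFFT$ that undoes this. Each takes $O(L\log n)$ operations and $O(1)$ auxiliary space.
\end{lem}

\begin{proof}
For $h=L/2,L/4,\ldots,1$, cut the array into segments of length $2h$. For $0\le j<h$, replace the entries $(a,b)$ at offsets $j$ and $h+j$ of every segment by $(a+b,\ \omega_h^j(a-b))$.

A segment that holds $G=U+x^hV$, with $\deg U,\deg V<h$, thereby receives $U+V$ in its first half and $(U-V)(\omega_hx)$ in its second. By \eqref{eq:roots}, the values of these two polynomials at $\omega_j$, for $j<h$, are $G(\omega_j)$ and $G(\omega_{h+j})$. By induction on $h$, the remaining stages leave exactly these values in the segment.

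The routine $\IFFT$ takes the stages in the opposite order and sends $(a,b)$ to the pair $(a\pm\omega_h^{-j}b)/2$. In both routines, each of the $\lg L$ stages costs $O(L+\log n)$.
\end{proof}

\section{Space-restricted TFT}

Write $n$ as a sum of distinct powers of two, and cut the indices $0,\ldots,n-1$ into intervals of these lengths, the longest on the left. We call the interval $[q,q+L)$ the \emph{block} $(q,L)$. A power of two $L$ is the length of a block exactly when $\lfloor n/L\rfloor$ is odd, and then $q=n-(n\bmod 2L)$. The blocks can therefore be listed in either order by halving or doubling a single pointer.

For each block we have $2L\mid q$ and $n<q+2L$. Hence \eqref{eq:roots} gives, with $c=\omega_q^L$,
\begin{equation}\label{eq:sign}
 \omega_t^L=
 \begin{cases}
  \phantom{-}c, & q\le t<q+L,\\
  -c, & q+L\le t<n.
 \end{cases}
\end{equation}
Algorithm~\ref{algo:tft} computes the transform.

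\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{the coefficients $F_0,\ldots,F_{n-1}$, stored in $X$}
\KwOut{the values $\hat F_0,\ldots,\hat F_{n-1}$, stored in $X$}
\medskip
\ForEach{block $(q,L)$, from left to right}{
  $c\assign\omega_q^L$\;
  \lFor{$q+L\le i<n$}{$X_{i-L}\assign X_{i-L}+cX_i$;\quad $X_i\assign 2X_i$\nllabel{line:shift}}
}
\ForEach{block $(q,L)$, from right to left}{
  \lFor{$q\le i<q+L$}{$X_i\assign\omega_q^iX_i$\nllabel{line:scale}}
  \lFor{$0\le i<q$}{$X_{q+(i\bmod L)}\assign X_{q+(i\bmod L)}+\omega_q^iX_i$\nllabel{line:fold}}
  $\FFT([X_q,\ldots,X_{q+L-1}])$\nllabel{line:fft}\;
}
\caption{$\TFT([X_0,\ldots,X_{n-1}])$}
\label{algo:tft}
\end{algorithm}

On line~\ref{line:shift} the index $i-L$ lies inside the current block and $i$ lies to its right, so the steps of that line act on disjoint pairs of cells. For example, when $n=7$ the first loop leaves the three blocks in the state
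\[
 [\,F_0+F_4,\ F_1+F_5,\ F_2+F_6,\ F_3\,]\quad
 [\,2F_4+2\omega_2F_6,\ 2F_5\,]\quad
 [\,4F_6\,].
\]
The following lemma says that the first four of these cells, read as a polynomial, agree with $F$ at $\omega_0,\ldots,\omega_3$. Likewise the first six agree with $F$ at $\omega_4,\omega_5$, and all seven agree with $F$ at $\omega_6$.

\begin{lem}\label{lem:prefix}
After the first loop of Algorithm~\ref{algo:tft}, for every block $(q,L)$ and every index $t$ in that block,
\[
 \sum_{i<q+L}X_i\,\omega_t^i=\hat F_t.
\]
\end{lem}

\begin{proof}
Let $P=\sum_{i<n}X_ix^i$ be the polynomial currently in the array. We show along the way that, when the loop reaches a block $(q,L)$, we have $P(\omega_t)=\hat F_t$ for all $q\le t<n$. At the first block this holds because $P=F$.

Suppose that it holds at $(q,L)$. Write $P=U+x^LV$, where $U$ consists of the terms of degree less than $q+L$. Line~\ref{line:shift} replaces $P$ by
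\[
 (U+cV)+2x^LV,
\]
and the cells below $q+L$ now hold $U+cV$. We apply the two cases of \eqref{eq:sign}.

If $t$ is in the block, then $\omega_t^L=c$, so $(U+cV)(\omega_t)=P(\omega_t)=\hat F_t$. Later iterations do not touch the cells below $q+L$, so the lemma holds for this block.

If $q+L\le t<n$, then $\omega_t^L=-c$, so the change in $P$, namely $(x^L+c)V$, vanishes at $\omega_t$. This is the hypothesis for the next block.
\end{proof}

\begin{prop}\label{prop:tft}
For every $n$, Algorithm~\ref{algo:tft} overwrites the coefficients of $F$ with $\hat F_0,\ldots,\hat F_{n-1}$, using $O(n\log n)$ ring and pointer operations and $O(1)$ auxiliary space.
\end{prop}

\begin{proof}
Each iteration of the second loop writes only to its own block. So when the loop reaches $(q,L)$, the prefix $Q=\sum_{i<q+L}X_ix^i$ is as the first loop left it. Lines \ref{line:scale} and \ref{line:fold} put the fold of $Q$ at $(q,L)$ into the block. By \eqref{eq:fold}, line~\ref{line:fft} then sets $X_t=Q(\omega_t)$ for each $t$ in the block, and this is $\hat F_t$ by Lemma~\ref{lem:prefix}.

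There are at most $1+\lg n$ blocks, and each costs $O(n)$ apart from its FFT. The FFTs cost $O(n\log n)$ in total by Lemma~\ref{lem:fft}, since their lengths add up to $n$. There is no recursion, and only a fixed number of pointers and ring elements are kept outside the array.
\end{proof}

\section{Space-restricted ITFT}

Every step of Algorithm~\ref{algo:tft} can be undone in place. Algorithm~\ref{algo:itft} undoes them, starting from the last.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{the values $\hat F_0,\ldots,\hat F_{n-1}$ of some $F\in R[x]$ with $\deg F<n$, stored in $X$}
\KwOut{the coefficients $F_0,\ldots,F_{n-1}$, stored in $X$}
\medskip
\ForEach{block $(q,L)$, from left to right}{
  $\IFFT([X_q,\ldots,X_{q+L-1}])$\nllabel{line:ifft}\;
  \lFor{$0\le i<q$}{$X_{q+(i\bmod L)}\assign X_{q+(i\bmod L)}-\omega_q^iX_i$\nllabel{line:unfold}}
  \lFor{$q\le i<q+L$}{$X_i\assign\omega_q^{-i}X_i$\nllabel{line:unscale}}
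}
\ForEach{block $(q,L)$, from right to left}{
  $c\assign\omega_q^L$\;
  \lFor{$q+L\le i<n$}{$X_i\assign X_i/2$;\quad $X_{i-L}\assign X_{i-L}-cX_i$\nllabel{line:unshift}}
}
\caption{$\ITFT([X_0,\ldots,X_{n-1}])$}
\label{algo:itft}
\end{algorithm}

\begin{prop}\label{prop:itft}
For every $n$, Algorithm~\ref{algo:itft} overwrites $\hat F_0,\ldots,\hat F_{n-1}$ with the coefficients of $F$, using $O(n\log n)$ ring and pointer operations and $O(1)$ auxiliary space.
\end{prop}

\begin{proof}
Lines \ref{line:ifft}, \ref{line:unfold}, \ref{line:unscale} and \ref{line:unshift} undo lines \ref{line:fft}, \ref{line:fold}, \ref{line:scale} and \ref{line:shift} of Algorithm~\ref{algo:tft}, respectively. The order of the steps within an inner loop does not matter, because they either act on disjoint cells or add multiples of cells outside the block to cells inside it. Both the loops and the blocks are taken in reverse order, so the algorithm retraces the run of Algorithm~\ref{algo:tft} on $F$ and ends at its input. In particular, every halving is exact. The costs are bounded as in Proposition~\ref{prop:tft}.
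\end{proof}

This completes the proof of the theorem of Harvey and Roche. The following remark is not needed for it, but shows that the same argument also gives the sharper forward operation counts of \cite{Arn,Cox}.

\begin{remark}
In Algorithm~\ref{algo:tft}, only line~\ref{line:fold} can cost more than $O(n)$ in total outside the FFTs. It can be avoided by passing information from each block to the next. Let $D=\sum X_ix^i$, summed over the block preceding $(q,L)$, with $D=0$ for the first block. For $d=\pm c$, let $D_d$ be the polynomial with exponents in $[q,q+L)$ obtained from $D$ by the rule $x^i\mapsto d^{\lfloor i/L\rfloor-q/L}x^{q+(i\bmod L)}$. It agrees with $D$ wherever $x^L=d$. Now add $D_{-c}$ to the block after line~\ref{line:shift}, add $D_c-D_{-c}$ to it before line~\ref{line:scale}, and delete line~\ref{line:fold}. The polynomial $D$ is the same on both occasions.

In the proof of Lemma~\ref{lem:prefix}, let $P$ start at the preceding block instead of at $X_0$. The hypothesis still passes to the next block, since replacing $D$ by $D_{-c}$ preserves the values at later points. Just before line~\ref{line:scale} the block holds $U+cV-D+D_c$, which agrees with $F$ at the points of the block, so the output is correct. Each new step costs $O(\log n)$ plus a constant times the length of the preceding block. Adding the cost of the FFTs gives at most $\frac12n\lg n+O(n)$ multiplications and $n\lg n+O(n)$ additions.
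\end{remark}

\section{Polynomial multiplication}

For completeness we derive the application given in \cite[\S5]{HR}. The method is that of \cite{Roc,HR}, with Algorithm~\ref{algo:itft} as the last step. The factors $A$ and $B$ are read-only, with $\deg A<m$ and $\deg B<n$. The output array $X$ has length $r=m+n-1$ and may be both read and written. We are given a primitive root of unity of order $2^{\lceil\lg r\rceil}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{read-only $A,B\in R[x]$ with $\deg A<m$ and $\deg B<n$}
\KwOut{the $r=m+n-1$ coefficients of $C=AB$, stored in $X$}
\medskip
$q\assign0$\;
\For{$L=2^{\lfloor\lg r\rfloor},\ldots,4,2,1$}{
  \While{$2L\le r-q$}{
    write the fold of $A$ at $(q,L)$ to $[X_q,\ldots,X_{q+L-1}]$ and apply $\FFT$\;
    write the fold of $B$ at $(q,L)$ to $[X_{q+L},\ldots,X_{q+2L-1}]$ and apply $\FFT$\;
    \lFor{$q\le t<q+L$}{$X_t\assign X_tX_{t+L}$}
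    $q\assign q+L$\;
  }
}
$X_{r-1}\assign A(\omega_{r-1})B(\omega_{r-1})$, by Horner's rule\nllabel{line:last}\;
$\ITFT([X_0,\ldots,X_{r-1}])$\;
\caption{Space-restricted product}
\label{algo:multiply}
\end{algorithm}

\begin{prop}
Algorithm~\ref{algo:multiply} computes $AB$ with $O(r\log r)$ operations and $O(1)$ auxiliary space.
\end{prop}

\begin{proof}
Since $L$ never increases, it always divides $q$. By \eqref{eq:fold}, each pass through the \textbf{while} loop sets $X_t=\hat A_t\hat B_t=\hat C_t$ for $q\le t<q+L$, and it leaves earlier cells alone. Each pass keeps $r-q\ge1$, and the loops end with $r-q<2$. So only $\hat C_{r-1}$ is missing, and line~\ref{line:last} supplies it. Proposition~\ref{prop:itft} then gives the coefficients of $C$.

Each value of $L$ is entered with $r-q<4L$, so it accounts for at most two passes. Hence there are $O(\log r)$ folds. Each is computed in $O(r)$ operations and $O(1)$ space, by clearing its $L$ cells and adding in one term at a time. The lengths of the FFTs add up to less than $2r$, so Lemma~\ref{lem:fft} and Proposition~\ref{prop:itft} bound the remaining costs.
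\end{proof}

\section{Conclusion}

An in-place TFT of any length reduces to ordinary FFTs once the array has been rewritten so that each block of outputs depends only on a prefix. The rewriting takes one line, and its correctness comes from the change of sign in \eqref{eq:sign}. The forward transform uses no division, and the inverse is the same program run backwards.

We have counted operations only, and have not compared running times with those of \cite{HR,Arn,Cox}. It would be interesting to know whether the prefix property has an equally simple analogue for multi-dimensional truncated transforms.

\begin{thebibliography}{10}

\bibitem{Arn}
A.~Arnold.
A new truncated Fourier transform algorithm.
In \emph{Proc.\ ISSAC 2013}. ACM, 2013. arXiv:1210.4960.

\bibitem{CT}
J.~W. Cooley and J.~W. Tukey.
An algorithm for the machine calculation of complex Fourier series.
\emph{Math.\ Comp.}, 19:297--301, 1965.

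\bibitem{Cox}
N.~Coxon.
An in-place truncated Fourier transform.
\emph{J.\ Symbolic Comput.}, 110:66--80, 2022. arXiv:2101.09005.

\bibitem{GS}
W.~M. Gentleman and G.~Sande.
Fast Fourier transforms---for fun and profit.
In \emph{Proc.\ AFIPS Fall Joint Computer Conference}, pages 563--578, 1966.

\bibitem{HR}
D.~Harvey and D.~S. Roche.
An in-place truncated Fourier transform and applications to polynomial multiplication.
In \emph{Proc.\ ISSAC 2010}. ACM, 2010. arXiv:1001.5272.

\bibitem{vdH}
J.~van der Hoeven.
The truncated Fourier transform and applications.
In \emph{Proc.\ ISSAC 2004}, pages 290--296. ACM, 2004.

\bibitem{HS}
J.~van der Hoeven and \'E.~Schost.
Multi-point evaluation in higher dimensions.
\emph{Appl.\ Algebra Engrg.\ Comm.\ Comput.}, 24:37--52, 2013.

\bibitem{Mat}
T.~Mateer.
\emph{Fast Fourier Transform Algorithms with Applications}.
PhD thesis, Clemson University, 2008.

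\bibitem{Roc}
D.~S. Roche.
Space- and time-efficient polynomial multiplication.
In \emph{Proc.\ ISSAC 2009}. ACM, 2009.

\bibitem{Ser}
I.~S. Sergeev.
Regular estimates for the complexity of polynomial multiplication and truncated Fourier transform (in Russian).
\emph{Prikl.\ Diskr.\ Mat.}, 4(14):72--88, 2011. Described in English in \cite[\S4]{Arn}.

\end{thebibliography}

\end{document}
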